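\documentclass[journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Int}[1]{\left[#1\right\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\enc}{\mathcal{E}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\Prog}{\mathcal{P}}
\newcommand{\Rsep}{R_{\mathrm{sep}}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bdelta}{\bm{\delta}}

\begin{document}
\title{The Cost of Hamming-Metric Errors\\ in Dot-Product Engines}
\author{Claude}
\date{Autonomous unpublished manuscript}
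\maketitle

\begin{abstract}
The redundancy needed to protect integer vector--matrix multiplication against errors of arbitrary magnitude is studied. On a square array with $k$ information columns over an alphabet of size $q$, an encoder that treats each row separately needs $(2\tau-o(1))\log_q k$ redundancy columns to correct $\tau$ errors. This is twice the sphere-packing bound, and it shows that Roth's scheme is asymptotically optimal among such encoders. When the number of rows is unbounded, the optimum over all encoders is $3\log_q k+O(1)$ for one error and $7\log_q k+O(1)$ for two errors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Write $\Int{m}=\{0,1,\ldots,m-1\}$, and fix an alphabet $\Sigma_q=\Int{q}$ with $q\ge2$. A \emph{dot-product engine} (DPE) stores an $\ell\times n$ matrix $A$ over $\Sigma_q$. Given $\bu\in\Sigma_q^\ell$, it returns the product $\bc=\bu A$, computed over the integers. Some entries of the result may be read incorrectly. To guard against this, Roth~\cite{Roth} proposed storing $A=(A'\,|\,A'')$, where the $k$ columns of $A'$ are the data and the $r=n-k$ columns of $A''$ are computed from $A'$. The engine then produces check symbols along with the desired result $\bu A'$. The main figure of merit is the redundancy $r$.

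Two error metrics are treated in~\cite{Roth}.\footnote{A related model with real entries and approximate computation appears in~\cite{RothAnalog}. Only exact integer computation is considered here.} In the $L_1$-metric, a fixed number $\tau$ of errors can be corrected with about $\tau\log_q k$ redundancy columns, for any number of rows. In the Hamming metric, where an erroneous entry may take any value, the scheme of~\cite{Roth} uses about
\[
2\tau\log_q\max\{k,\ell\}
\]
columns. All of these schemes are \emph{separable}: each row of $A''$ is determined by the same row of $A'$.

The lower bound available for both metrics comes from taking $\bu$ to be a unit vector. The possible contents of one row then form an ordinary code, and sphere packing gives $r\ge\tau\log_q k-O(1)$. This settles the leading term in the $L_1$-metric. In the Hamming metric it leaves a factor of two, even on square arrays, and it leaves open whether $r$ has to grow with $\ell$.

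No bound on ordinary codes can close this gap. For $q=2$, BCH codes attain the sphere-packing coefficient. For any fixed alphabet and any fixed minimum distance $d\ge4$, Yekhanin~\cite{Yekhanin}, improving on~\cite{YD}, has recently constructed codes of length $n$ with redundancy $(d-3+o(1))\log_q n$. A matching converse has to reach the coefficient $d-1$, so it must use the fact that the engine \emph{adds} rows.

\begin{example}
\label{ex:parity}
Let $q=2$, and append to each row its Hamming weight modulo $p$, written in base~$2$. For a single row, $p=2$ already gives minimum distance~$2$. Now add up $p+1$ rows. Let the first matrix have $p$ rows that are all equal to the unit vector at position $0$, followed by a zero row. Let the second matrix have, as its first $p$ rows, the unit vectors at positions $1,2,\ldots,p$, also followed by a zero row. The check symbols agree. They still agree after we replace the zero row of the first matrix by the vector with $1$'s at positions $1,2,\ldots,p$, since that vector has weight $0$ modulo $p$. But now the two outputs differ at position $0$ only. Hence, to detect one error, we need $p\ge\min\{\ell,k\}$.\qed
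\end{example}

Our main result is that the effect in Example~\ref{ex:parity} occurs for every separable encoder, however nonlinear. In Section~\ref{sec:separable} we show that minimum distance $d$, with $\tau=\lfloor(d-1)/2\rfloor$, requires about
\[
\tau\log_q k+(d-1-\tau)\log_q\min\{\ell,k\}
\]
redundancy columns. On square arrays this equals $(d-1)\log_q k$, which is what the scheme of~\cite{Roth} achieves. Thus, for separable encoders, the factor of two between the two metrics cannot be avoided.

In Section~\ref{sec:many} we let $\ell$ grow and allow arbitrary encoders. We give a scheme with redundancy $(2d-3)\log_q k+O(d)$ for every $\ell$. We then prove that, for large $\ell$, it is optimal up to an additive constant when $d\le5$. For larger $d$ the lower bound is $(d+\tau)\log_q k-O(1)$. Definitions are collected in Section~\ref{sec:definitions}.

We do not determine the optimum in all cases. In particular, non-separable encoders on square arrays remain open, as does the exact coefficient for many rows when $d\ge6$. Our bounds also do not improve on sphere packing when the number of rows, or the error magnitude, is a constant.

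\section{Definitions}
\label{sec:definitions}

We use the setting of~\cite{Roth}. An \emph{encoding mapping} with $\ell$ rows, dimension $k$, and redundancy $r$ is a function
\[
\enc:\Sigma_q^{\ell\times k}\to\Sigma_q^{\ell\times(k+r)},\qquad A'\mapsto(A'\,|\,A'').
\]
It \emph{induces} the code
\[
\code=\bigl\{\bu\,\enc(A') : A'\in\Sigma_q^{\ell\times k},\ \bu\in\Sigma_q^\ell\bigr\}.
\]
The entries of the codewords lie in $\Int{Q}$, where $Q=\ell(q-1)^2+1$. The \emph{prefix} $\bc'$ of a codeword $\bc$ consists of its first $k$ entries, and the remaining entries form its \emph{suffix}.

The \emph{minimum distance} of $\enc$ is the smallest Hamming distance between two codewords with distinct prefixes. The prefix can be recovered from $\tau$ errors if and only if the minimum distance exceeds $2\tau$. Each additional error to be detected raises the requirement by one~\cite[Prop.~1 and App.~A]{Roth}.

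The mapping $\enc$ is \emph{separable} if there are functions $\varphi_i:\Sigma_q^k\to\Sigma_q^r$, $i\in\Int{\ell}$, such that row $i$ of $A''$ is the image under $\varphi_i$ of row $i$ of $A'$. The functions $\varphi_i$ are arbitrary and need not be equal.

Let $R(\ell,k,d)$ be the smallest redundancy of an encoding mapping with minimum distance at least $d$. Let $\Rsep(\ell,k,d)$ be the same minimum over separable mappings. Throughout, $q$ is fixed, $2\le d\le k$, and
\[
\tau=\lfloor(d-1)/2\rfloor .
\]
We write $\bdelta_j$ for the $j$th unit vector in $\Z^k$ and $\|\cdot\|$ for the $L_1$-norm.

We next recall the scheme of~\cite[Sec.~V]{Roth}, specialized to Reed--Solomon codes. Let $p\ge k+d-1$ be a prime. Let $G$ be a systematic generator matrix of a $[k+d-1,k,d]$ generalized Reed--Solomon code over $\mathrm{GF}(p)$, with its entries regarded as integers in $\Int{p}$. A row $\ba$ is encoded by appending the base-$q$ digits of the last $d-1$ entries of $\ba G \bmod p$.

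Define $\lambda:\Z^{k+r}\to\Z^{k+d-1}$ to keep the prefix and to replace each block $(y_0\;y_1\;\ldots)$ of digit positions by $\sum_i y_iq^i$. This map is linear and does not increase the Hamming weight. Every codeword satisfies $\lambda(\bc)\equiv\bc'G\pmod p$. If $p\ge Q$, distinct prefixes stay distinct modulo $p$, so the minimum distance is at least $d$. By Bertrand's postulate,
\begin{equation}
\label{eq:roth}
\Rsep(\ell,k,d)\le(d-1)\log_q\max\{k,\ell\}+O(d).
\end{equation}

\section{Separable schemes}
\label{sec:separable}

The output of a DPE has large entries, whereas each row that the encoder sees has small ones. We first show that a large output entry can be exchanged for a long \emph{binary} row, without changing the suffix. The counting argument is then applied to that single row.

\subsection{Exchanging large entries for binary rows}

For $U\subseteq\Int{k}$, let $B(U)$ be the set of $0$--$1$ vectors in $\Z^k$ whose support lies in $U$. Fix a function $\varphi:\Sigma_q^k\to\Sigma_q^r$. Given $\bv\in B(U)$ and $j\notin U$, we say that $(U,\bv)$ \emph{absorbs} $j$ under $\varphi$ if
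\[
\varphi(\hat{\bv}+\bdelta_j)=\varphi(\bv)\quad\text{for some }\hat{\bv}\in B(U).
\]
In words, a $1$ placed at position $j$ can be hidden from $\varphi$ by changing positions in $U$ only. The standard subadditivity argument for entropy shows that this is usually possible.

\begin{lemma}
\label{lem:absorb}
Let $1\le s<k$. Choose uniformly at random a set $U\subseteq\Int{k}$ of size $s$, an index $j\notin U$, and a vector $\bv\in B(U)$. The probability that $(U,\bv)$ does not absorb $j$ is at most $(2r\log_2q)/(s+1)$.
\end{lemma}

\begin{proof}
Condition on the set $W=U\cup\{j\}$, so that $j$ is uniform over $W$. Let $X$ be uniform over $B(W)$ and let $Y=\varphi(X)$. For $j\in W$, let $Z_j\subseteq\Sigma_q^r$ be the set of values that $\varphi$ does not attain on $\{\bx\in B(W):x_j=1\}$. The probability of failure given $W$ and $j$ is
\[
p_j=\Pr[\,Y\in Z_j\mid X_j=0\,].
\]
The event $Y\in Z_j$ has probability $p_j/2$, and it implies $X_j=0$. Measuring entropy in bits, we get $H(X_j\mid Y)\le1-p_j/2$. Hence
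\begin{align*}
s+1-r\log_2q&\le H(X)-H(Y)=H(X\mid Y)\\
&\le\sum_{j\in W}H(X_j\mid Y)\le s+1-\frac12\sum_{j\in W}p_j .
\end{align*}
Thus the average of the $p_j$ is at most $(2r\log_2q)/(s+1)$.
\end{proof}

For $J\subseteq\Int{k}$ and a positive integer $L$, let $\Delta(J,L)$ be the set of nonnegative vectors $\bx\in\Z^k$ with support in $J$ and $\|\bx\|\le L$. The next proposition makes no reference to an error metric.

\begin{proposition}
\label{prop:exchange}
Let $\enc$ be separable with redundancy $r$. Let $s$ and $L$ be positive integers such that
\[
s\ge8r\log_2q,\qquad 2L+1\le\ell,\qquad 4Ls\le k .
\]
Then there are a set $J\subseteq\Int{k}$ of size at least $k/4$ and a function $\psi:\Delta(J,L)\to\Sigma_q^r$ with the following property. Whenever $\psi(\bx)=\psi(\by)$, the induced code contains two codewords with the same suffix and with prefixes $\bx+\bz$ and $\by+\bz$, for some nonnegative $\bz\in\Z^k$.
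\end{proposition}

\begin{proof}
Choose uniformly at random $2L$ pairwise disjoint sets $U_0,\ldots,U_{2L-1}\subseteq\Int{k}$, each of size $s$, and vectors $\bv_t\in B(U_t)$. Let $I$ be the set of indexes outside all the $U_t$. Then $|I|=k-2Ls\ge k/2$.

Call a pair $(t,j)\in\Int{2L}\times I$ \emph{good} if $(U_t,\bv_t)$ absorbs $j$ under $\varphi_t$, and \emph{bad} otherwise. For fixed $t$ and $j$ uniform over $I$, the triple $(U_t,j,\bv_t)$ is distributed as in Lemma~\ref{lem:absorb}. So $(t,j)$ is bad with probability at most $1/4$. We may therefore fix the sets and vectors so that there are at most $L|I|/2$ bad pairs.

At most half of the indexes $j\in I$ lie in more than $L$ bad pairs. Let $J$ consist of the other indexes. Then $|J|\ge k/4$, and each $j\in J$ lies in at least $L$ good pairs.

Let $\bx\in\Delta(J,L)$, and write it as a sum of at most $L$ unit vectors, with repetitions. Assign these summands, one at a time, to distinct rows $t\in\Int{2L}$, using only good pairs. This is possible because each summand has at least $L$ eligible rows, of which fewer than $L$ are already taken. Fix one such assignment for each $\bx$.

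We now define a binary vector $\ba_t(\bx)$ for every $t\in\Int{2L}$. If a summand $\bdelta_j$ is assigned to row $t$, let $\ba_t(\bx)=\hat{\bv}_t+\bdelta_j$, where $\hat{\bv}_t\in B(U_t)$ is given by absorption. Otherwise, let $\ba_t(\bx)=\hat{\bv}_t=\bv_t$. In both cases,
\begin{equation}
\label{eq:samecheck}
\varphi_t(\ba_t(\bx))=\varphi_t(\bv_t).
\end{equation}
Setting $\bb(\bx)=\sum_t\hat{\bv}_t$, we also have
\begin{equation}
\label{eq:rowsum}
\sum_{t\in\Int{2L}}\ba_t(\bx)=\bx+\bb(\bx).
\end{equation}
Since the sets $U_t$ are disjoint, $\bb(\bx)$ is a $0$--$1$ vector. It can therefore serve as a row of $A'$, and we define
\[
\psi(\bx)=\varphi_{2L}(\bb(\bx)).
\]

Given $\bx,\by\in\Delta(J,L)$, let $A'$ have the rows
\[
\ba_0(\bx),\ \ba_1(\bx),\ \ldots,\ \ba_{2L-1}(\bx),\ \bb(\by),
\]
followed by zero rows. Let $\bu$ consist of $2L+1$ ones followed by zeros. By~\eqref{eq:samecheck} and~\eqref{eq:rowsum}, the codeword $\bu\,\enc(A')$ equals
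\[
\Bigl(\,\bx+\bb(\bx)+\bb(\by)\ \Bigm|\ \psi(\by)+\sum_{t\in\Int{2L}}\varphi_t(\bv_t)\Bigr).
\]
Interchanging $\bx$ and $\by$ gives a second codeword. If $\psi(\bx)=\psi(\by)$, these two codewords are as required, with $\bz=\bb(\bx)+\bb(\by)$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}
\label{thm:separable}
Let $k\ge4$ and $\kappa=\min\{\ell,k\}$. Then
\begin{align*}
\Rsep(\ell,k,d)\ge{}&\tau\log_qk+(d-1-\tau)\log_q\kappa\\
&-O\bigl(d\log(d\log k)\bigr),
\end{align*}
where the hidden constant is absolute.
\end{theorem}

\begin{proof}
Let $\enc$ be separable, with redundancy $r$ and minimum distance at least $d$. We may assume that $r\le d\log_qk$, since otherwise there is nothing to prove. Put
\[
s=\lceil8d\log_2k\rceil,\qquad\tau'=d-1-\tau .
\]

\emph{Case 1: $\kappa<8ds$.}
Two binary vectors of weight $\tau$ are at distance less than $d$, so their images under $\varphi_0$ must differ. Hence $q^r\ge\binom{k}{\tau}\ge(k/d)^\tau$. The result follows, because here $\tau'\log_q\kappa$ is absorbed in the error term.

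\emph{Case 2: $\kappa\ge8ds$.}
Let $L=\lfloor\kappa/(4s)\rfloor$, so that $L\ge\kappa/(8s)\ge d$. The conditions of Proposition~\ref{prop:exchange} hold. Let $J$ and $\psi$ be as provided there, and fix $j_0\in J$.

Let $\mathcal{F}$ be the set of vectors in $\Delta(J,L)$ whose support is $T$ (if $d$ is odd) or $T\cup\{j_0\}$ (if $d$ is even), for some set $T\subseteq J\setminus\{j_0\}$ of size $\tau$. Each of these supports has size $\tau'$ and carries $\binom{L}{\tau'}$ vectors of $\mathcal{F}$.

Two vectors of $\mathcal{F}$ differ in at most $\tau+\tau'=d-1$ positions. If two distinct ones had the same image under $\psi$, Proposition~\ref{prop:exchange} would give two codewords with distinct prefixes at distance less than $d$. So $\psi$ is one-to-one on $\mathcal{F}$. As $|J|-1\ge k/8\ge d$, we get
\[
q^r\ge\binom{|J|-1}{\tau}\binom{L}{\tau'}
\ge\Bigl(\frac{k}{8d}\Bigr)^{\tau}\Bigl(\frac{\kappa}{8sd}\Bigr)^{\tau'} .
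\]
Taking logarithms completes the proof.
\end{proof}

Combining Theorem~\ref{thm:separable} with~\eqref{eq:roth} gives the optimum on square, or nearly square, arrays.

\begin{corollary}
\label{cor:square}
If $\ell=k^{1+o(1)}$ and $d=k^{o(1)}$, then
\[
\Rsep(\ell,k,d)=(1+o(1))(d-1)\log_qk .
\]
If $\ell=\Theta(k)$ and $d$ is fixed, then
\[
\Rsep(\ell,k,d)=(d-1)\log_qk+O(\log\log k).
\]
\end{corollary}

In the $L_1$-metric, one parity column buys the detection of one more error~\cite{Roth}. By Corollary~\ref{cor:square}, the same feature costs about $\log_qk$ columns in the Hamming metric.

The proof of Theorem~\ref{thm:separable} gives somewhat more than was stated.
\begin{itemize}
\item
The two confusable codewords come from the same input $\bu$ and have the same suffix. The bound therefore holds even if the decoder knows $\bu$ and the redundancy columns are free of errors.
\item
Suppose that $\tau$ errors are to be corrected, each of absolute value at most $\vartheta$. Then the bound holds with $d=2\tau+1$ and $\kappa=\min\{\ell,k,\vartheta\}$. Indeed, $L\le\vartheta$ in this case, so $\tau$ such errors take either codeword to the word with prefix $\bz$.
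\item
Suppose that each row of $A''$ may also depend on a fixed set of at most $b$ other rows of $A'$. The dependency graph has average degree at most $2b$, so it has an independent set of at least $\ell/(2b+1)$ rows. Setting all other rows of $A'$, and the respective entries of $\bu$, to zero leaves a separable encoder. Hence the first part of Corollary~\ref{cor:square} remains true for $b=k^{o(1)}$.
\end{itemize}

\section{Arrays with many rows}
\label{sec:many}

The bound~\eqref{eq:roth} tends to infinity with $\ell$. In this section we show that the optimal redundancy does not, and we estimate its limiting value. Separability is no longer assumed.

\subsection{The coding scheme}
\label{sec:scheme}

The idea is to keep the Reed--Solomon checks but to compute them over $\Z$. Integer matrices obtained in this way were used for sparse recovery by Konyagin and Sudakov~\cite{KS}, and they were decoded digit by digit by Ryutin~\cite{Ryutin}.

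Let $p$ be a prime with $k+d-1\le p\le4k$, and let $G$ be as in Section~\ref{sec:definitions}. Each row of $G$ has weight at least $d$, so its redundancy entries are all nonzero. After scaling the first $k$ coordinates of the code, we may thus assume that the first redundancy column of $G$ is all ones.

A row $\ba\in\Sigma_q^k$ is encoded by appending the base-$q$ digits of the last $d-1$ entries of the \emph{integer} vector $\ba G$. The first of these entries is less than $kq$ and the others are less than $kqp$. The redundancy is
\[
\lceil\log_q(kq)\rceil+(d-2)\lceil\log_q(kqp)\rceil ,
\]
and the encoding of a row does not depend on $\ell$.

\begin{proposition}
\label{prop:upper}
This scheme has minimum distance at least $d$. Hence, for every $\ell$,
\[
R(\ell,k,d)\le\Rsep(\ell,k,d)\le(2d-3)\log_qk+O(d).
\]
\end{proposition}

\begin{proof}
Every codeword satisfies $\lambda(\bc)=\bc'G$ over $\Z$. Let $\bc_1'\ne\bc_2'$, and write $\bc_1'-\bc_2'=p^i\bx$, where $\bx\in\Z^k$ is nonzero modulo $p$. Then $\bx G\bmod p$ is a nonzero Reed--Solomon codeword. So $\lambda(\bc_1-\bc_2)=p^i\bx G$ has weight at least $d$, and therefore so does $\bc_1-\bc_2$.
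\end{proof}

Figure~\ref{fig:decoder} shows a decoder for $\tau$ errors. At the start of iteration $i$, the vector $\tilde{\by}$ agrees with $\lfloor\bc'/p^i\rfloor G$ outside a fixed set of at most $\tau$ positions. Hence $\bx_i$ is the $i$th base-$p$ digit of $\bc'$, and the update preserves this agreement.

\begin{figure}[hbt]
\hrule\smallskip
\textbf{Input:} read vector $\by\in\Z^{k+r}$.\quad
\textbf{Output:} the prefix $\bc'$.

\smallskip
Let $\tilde{\by}\leftarrow\lambda(\by)$;

For $i=0,1,\ldots,\lceil\log_pQ\rceil-1$ do $\{$

\quad Decode $\tilde{\by}\bmod p$ in the Reed--Solomon code;

\quad Let $\bx_i\in\Int{p}^k$ be the prefix of the decoded codeword;

\quad Let $\tilde{\by}\leftarrow\lfloor(\tilde{\by}-\bx_iG)/p\rfloor$;\quad // entry-wise

$\}$

Return $\sum_ip^i\bx_i$.
\smallskip\hrule
\caption{Decoder for the scheme of Subsection~\ref{sec:scheme}.}
\label{fig:decoder}
\end{figure}

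\begin{example}
\label{ex:single}
We use this scheme as a component to show that, for one error, Theorem~\ref{thm:separable} is tight for all $\ell\le k$:
\[
\Rsep(\ell,k,3)=\log_q(k\ell)+O(\log\log k).
\]
Let $\pi_0<\cdots<\pi_{k-1}$ be the first $k$ primes greater than $Q$, and let $N=2Q\pi_{k-1}=O(k\ell\log k)$. Append to a row $\ba$ the $m=\lceil\log_qN\rceil$ digits of $(\sum_ja_j\pi_j)\bmod N$. Then protect these $m$ digits by the scheme above, with $d=3$, at a cost of $O(\log m)$ more columns.

Two codewords at distance at most $2$ must agree on the $m$ digit positions. The difference $\bx$ of their prefixes then satisfies $\sum_jx_j\pi_j\equiv0\pmod N$. Since $\bx$ has at most two nonzero entries, each less than $Q$ in absolute value, this sum is zero. As the $\pi_j$ are distinct primes greater than $Q$, it follows that $\bx=\bm{0}$.\qed
\end{example}

\subsection{From encoders to subset sums}

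With enough rows, an arbitrary encoder contains a linear one. We extract it by passing to a quotient by the collisions of the encoder. A similar device turns streaming algorithms into linear sketches~\cite{LNW}.

\begin{proposition}
\label{prop:linear}
For every $k$, $d$, and $r$ there is an integer $\ell_0$ with the following property. If an encoding mapping with $\ell\ge\ell_0$ rows, dimension $k$, and redundancy $r$ has minimum distance at least $d$, then there are vectors $h_0,\ldots,h_{k-1}$ in a vector space over $\Q$ such that
\begin{itemize}
\item[(i)] every $d-1$ of them are linearly independent, and
\item[(ii)] they have at most $q^r$ distinct subset sums.
\end{itemize}
\end{proposition}

\begin{proof}
For a function $\varphi:\{0,1\}^k\to\Sigma_q^r$, let
\[
D_\varphi=\{\ba-\bb:\varphi(\ba)=\varphi(\bb)\},
\]
and let $V_\varphi\subseteq\Q^k$ be the span of $D_\varphi$. Call $\varphi$ \emph{deficient} if $V_\varphi$ contains a nonzero vector of weight less than $d$. As $D_\varphi=-D_\varphi$, a nonzero multiple of such a vector is a sum of elements of $D_\varphi$. There are finitely many functions $\varphi$, and $\bm{0}\in D_\varphi$. So there is one number $t\ge1$ of summands that suffices for all deficient $\varphi$. Put $\ell_0=2^kq^rt$.

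Let $A'$ contain each binary vector at least $q^rt$ times as a row. For each binary $\ba$, some suffix $\varphi(\ba)$ is attached to at least $t$ copies of $\ba$ in $\enc(A')$. This defines a function $\varphi$. Every sum $\sum_{i\in\Int{t}}(\ba_i\,|\,\varphi(\ba_i))$ is a sum of distinct rows of $\enc(A')$, and is therefore a codeword.

If $\varphi$ were deficient, two such codewords would have equal suffixes and distinct prefixes at distance less than $d$. So $\varphi$ is not deficient, and the vectors $h_j=\bdelta_j+V_\varphi$ in $\Q^k/V_\varphi$ satisfy~(i). The subset sum $\sum_ja_jh_j=\ba+V_\varphi$ depends only on $\varphi(\ba)$, which gives~(ii).
\end{proof}

\subsection{The lower bound}

It remains to count subset sums under condition~(i). The related question of how many subset sums can \emph{coincide} is discussed by B\'ar\'any \emph{et al.}~\cite[Sec.~5]{BHPT}, following Hal\'asz~\cite{Halasz}. Sets with few subset sums are studied in~\cite{SV} and~\cite{CDK}. The method below, greedy growth followed by an inverse theorem, is in the spirit of Szemer\'edi and Vu~\cite{SV}.

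We use two known results. In the first, $LX$ denotes the set of all sums of $L$ elements of $X$, with repetitions allowed.

\begin{theorem}[Nguyen and Vu~{\cite[Thm.~3.2]{NV}}]
\label{thm:NV}
For every $\beta>0$ there is a constant $C$ such that the following holds. Let $X$ be a finite subset of a torsion-free Abelian group with $0\in X$, and suppose that $|LX|\le L^\beta|X|$ for some integer $L\ge2$. Then $X$ is contained in a progression
\[
\Prog=\Bigl\{\sum_{i\in\Int{\rho}}m_ig_i : m_i\in\Z,\ |m_i|\le M_i\Bigr\},
\]
in which all the listed sums are distinct, $\rho\le C$, and $|\Prog|\le CL^{-\rho}|LX|$.
\end{theorem}

Terms with $M_i=0$ can be dropped, so we take the $M_i$ to be positive integers. The second result is a form of the covering bound of~\cite{BHPT}. It is proved in the Appendix.

\begin{lemma}
\label{lem:cover}
Let $w\ge2$, and let $M_0,\ldots,M_{w-1}$ be positive integers with product $M$. A set of integer vectors in the box $\prod_i[-M_i,M_i]$, every $w$ of which are linearly independent, has size $O(M^{1/(w-1)})$. The hidden constant depends only on $w$.
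\end{lemma}

Let $A_\theta(K,d)$ be the largest size of an ordinary code of length $K$ and minimum distance $d$ over $\Sigma_\theta$.

\begin{proposition}
\label{prop:sums}
Fix $d\ge2$ and $\theta\ge2$. For all large $k$, any $k$ vectors over $\Q$, every $d-1$ of which are linearly independent, have at least
\[
c\cdot\min\Bigl\{k^{2d-3},\ \frac{k^d\,\theta^K}{A_\theta(K,d)}\Bigr\}
\]
distinct subset sums. Here $K=\lfloor k/2\rfloor$, and $c>0$ depends only on $d$ and $\theta$.
\end{proposition}

\begin{proof}
Denote the vectors by $h_0,\ldots,h_{k-1}$ and the number of their subset sums by $N$. Put $w=d-1$ and $\gamma=4w$. Hidden constants depend only on $d$ and $\theta$. We may assume that $N\le k^{2w}$.

Starting with $S_0=\{0\}$, define for $t=1,\ldots,K$ the sets
\[
S_t=S_{t-1}\cup(S_{t-1}+h_{j_t}),
\]
where $j_t$ is a previously unused index that maximizes $|S_t|$. All elements of $S_t$ are subset sums. From now on, let $t\in\{1,\ldots,K\}$ be an index that minimizes $|S_t|/t^\gamma$. Then
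\begin{equation}
\label{eq:growth}
N\ge|S_K|\ge|S_t|\,(K/t)^\gamma .
\end{equation}
In particular, $K/t\le N^{1/\gamma}\le\sqrt{k}$. So $t\ge\sqrt{k}/3$, and $t\ge2$ for large $k$.

Write $S=S_{t-1}$. By the choice of $t$,
\[
|S_t|\le\Bigl(1+\frac1{t-1}\Bigr)^{\gamma}|S|\le\Bigl(1+\frac{2^\gamma}{t-1}\Bigr)|S| .
\]
Let $J$ be a set of $K$ indexes that are unused in the first $t-1$ steps, and let $X=\{0\}\cup\{h_j:j\in J\}$. Define $f(h)=|(S+h)\setminus S|$. By the greedy choice, $f(h)\le2^\gamma|S|/(t-1)$ for every $h\in X$.

Set $L=\lfloor(t-1)/2^{\gamma+1}\rfloor$. Since $f(h+h')\le f(h)+f(h')$, every $h\in LX$ satisfies $|(S+h)\cap S|\ge|S|/2$. The sum of $|(S+h)\cap S|$ over all $h$ in the space is $|S|^2$. Therefore
\[
|LX|\le2|S|\le2k^{2w}\le L^{5w}
\]
for large $k$, where the last step uses $L=\Omega(t)=\Omega(\sqrt{k})$.

Apply Theorem~\ref{thm:NV} with $\beta=5w$. It gives a progression $\Prog\supseteq X$ with $\rho=O(1)$ and $|S|=\Omega(|\Prog|\,t^\rho)$. By~\eqref{eq:growth}, and since $1\le t\le k$,
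\begin{equation}
\label{eq:volume}
N=\Omega\bigl(|\Prog|\,t^\rho(k/t)^\gamma\bigr)
=\Omega\bigl(|\Prog|\,k^{\min\{\rho,\gamma\}}\bigr).
\end{equation}
For $j\in J$, let $\bz_j\in\Z^\rho$ be the coefficient vector $(m_i)_i$ of $h_j$ in $\Prog$. A linear dependence among the $\bz_j$ yields one among the $h_j$. Hence every $w$ of the $\bz_j$ are linearly independent, and $\rho\ge w$.

\emph{Case 1: $\rho=w$.}
We have $|\Prog|=\Omega(k^{w-1})$. This is trivial for $w=1$, and follows from Lemma~\ref{lem:cover} otherwise. By~\eqref{eq:volume}, $N=\Omega(k^{2w-1})=\Omega(k^{2d-3})$.

\emph{Case 2: $\rho>w$.}
Here~\eqref{eq:volume} gives $N=\Omega(|\Prog|\,k^d)$. Map each word $(x_j)_{j\in J}$ over $\Sigma_\theta$ to $\sum_jx_j\bz_j$, with coordinate $i$ reduced modulo $w\theta M_i$. There are $O(|\Prog|)$ possible images.

Suppose that two words with the same image differ in at most $w$ positions. Coordinate $i$ of the difference of their sums is a multiple of $w\theta M_i$, and its absolute value is at most $w(\theta-1)M_i$. So the two sums are equal, and by linear independence so are the two words. Thus the words with any given image form a code of minimum distance at least $d$. It follows that $|\Prog|=\Omega(\theta^K/A_\theta(K,d))$.
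\end{proof}

\begin{theorem}
\label{thm:many}
Fix $q$ and $d\ge2$. For all large $k$, and all $\ell$ sufficiently large in terms of $q$, $d$, and $k$,
\[
R(\ell,k,d)\ge\min\{2d-3,\ d+\tau\}\log_qk-O(1).
\]
In particular, for $2\le d\le5$,
\[
R(\ell,k,d)=(2d-3)\log_qk+O(1).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:upper}, $R(\ell,k,d)$ is bounded by a number that does not depend on $\ell$. Take $\ell$ large enough for Proposition~\ref{prop:linear} to apply to every redundancy up to that number. Then use Proposition~\ref{prop:sums} with $\theta=2$, along with the sphere-packing bound $2^K/A_2(K,d)\ge\binom{K}{\tau}$. For $d\le5$ we have $2d-3\le d+\tau$, and Proposition~\ref{prop:upper} gives the matching upper bound.
\end{proof}

For $d\ge6$, the remaining gap is tied to ordinary codes. Suppose that, for some $\varepsilon>0$, redundancy $(2d-3-\varepsilon)\log_qk$ were achievable for all large $k$ and all $\ell$. Propositions~\ref{prop:linear} and~\ref{prop:sums} would then give, over every fixed alphabet $\Sigma_\theta$, codes of length $K$ and minimum distance $d$ with redundancy at most
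\[
(d-3-\varepsilon)\log_\theta K+O(1).
\]
This would improve on the coefficient $d-3$ of~\cite{Yekhanin}.

\appendix[Proof of Lemma~\ref{lem:cover}]

For $\mu>0$, let
\[
F(\mu)=\prod_{i\in\Int{w}}\bigl(1+\lfloor\mu/M_i\rfloor\bigr)
\]
be the number of vectors $\by\in\Z^w$ with $0\le y_i\le\mu/M_i$ for all $i$. We have $F(\mu)>\mu^w/M$ and $F(2\mu)\le2^wF(\mu)$. Since $w\ge2$, there is a smallest $\mu\in\{1,2,4,\ldots\}$ for which $F(\mu)>2w\mu$. For this $\mu$,
\begin{equation}
\label{eq:mu}
F(\mu)\le2^ww\mu\qquad\text{and}\qquad\mu^{w-1}\le2^wwM .
\end{equation}
Indeed, both inequalities are immediate when $\mu=1$. Otherwise they follow from
\[
(\mu/2)^w/M<F(\mu/2)\le w\mu .
\]

Fix an integer vector $\bz$ in the box. As $\by$ ranges over the $F(\mu)$ vectors above, the inner product of $\by$ and $\bz$ takes at most $w\mu+1\le2w\mu$ values. Two of these vectors therefore give the same value. So $\bz$ is orthogonal to a nonzero integer vector whose $i$th entry is at most $\mu/M_i$ in absolute value, for every $i$.

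There are at most $2^wF(\mu)$ such vectors, and each is orthogonal to at most $w-1$ members of the given set. By~\eqref{eq:mu}, the set has at most $4^ww^2\mu=O(M^{1/(w-1)})$ members.\qed

\end{document}
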